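\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{enumitem}
\usepackage[parfill]{parskip}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hspace{1mm}$\blacksquare$\par}
\newcommand{\ew}{\textnormal{ew}}
\newcommand{\fw}{\textnormal{fw}}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\ex}{\textnormal{ex}}

\title{Distant Faces with 3-Lists on Embeddings:\\ Constant Distance and Logarithmic Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
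\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Let $G$ be a graph embedded on a surface of Euler genus $g$. Suppose every vertex has a list of five colors, except on some pairwise far-apart faces, each of which has one precolored edge and 3-lists elsewhere. Nevin proved that $G$ can be colored from these lists if its face-width and the distances between the special faces are $2^{\Omega(g)}$. We show that constant distance, constant face-width and edge-width $\Omega(\log g)$ suffice. All three bounds are best possible up to constant factors. In particular, edge-width $\Omega(\log g)$ suffices to extend a precoloring of vertices at a large constant distance from each other, where the bound of Postle and Thomas is $\Omega(g)$. The proof rests on a linear bound for list-critical graphs with many faces of 3-lists, which needs no assumption on distance or width.

\section{Background}\label{BackgroundSec}

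Graphs are finite and simple unless we say otherwise. A \emph{list-assignment} $L$ for a graph $G$ gives each vertex $v$ a finite set $L(v)\subseteq\mathbb{N}$ of colors, and an \emph{$L$-coloring} is a proper coloring in which each vertex receives a color from its list. For a vertex, vertex set or subgraph $X$, we write $D_r(X,G)$ for the set of vertices at distance exactly $r$ from $X$, and $B_r(X,G)$ for the set of those at distance at most $r$. We omit $G$ when there is no ambiguity. Logarithms are to base two.

Surfaces are compact, connected and without boundary. They need not be orientable, and \emph{genus} always means Euler genus. The \emph{faces} of an embedding $G$ on a surface $\Sigma$ are the components of $\Sigma\setminus G$, which need not be discs. A \emph{facial subgraph} is the boundary of a face. As in \cite{NevinIII}, a facial subgraph $F$ is a \emph{Thomassen facial subgraph} (with respect to $L$) if it has an $L$-colorable edge $xy$ such that all vertices of $F\setminus\{x,y\}$ have lists of size at least three. The name refers to the following result of \cite{Thomassen94}, which implies that planar graphs are 5-choosable.

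\begin{theorem}\label{ThomThm} Let $G$ be a plane graph with list-assignment $L$ and a Thomassen facial subgraph $F$. If all vertices of $G\setminus F$ have lists of size at least five, then $G$ is $L$-colorable. \end{theorem}

Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle \cite{DLMP} showed that a planar graph with 5-lists remains colorable when any number of its vertices are precolored, provided that their pairwise distances exceed an absolute constant. Postle and Thomas \cite{PTFaces} proved the same with Thomassen facial subgraphs in place of vertices. This settles, with a larger distance, the list version of a question of Thomassen \cite{Thomassen97} on distant 2-colored components. On other surfaces one also has to assume that the embedding is locally planar.

\begin{defn} The \emph{edge-width} $\ew(G)$ of an embedding $G$ is the least length of a noncontractible cycle of $G$. The \emph{face-width} $\fw(G)$ is the least number of times that a noncontractible closed curve meets $G$. Each is infinite if there is no such cycle or curve. Note that $\fw(G)\leq\ew(G)$. \end{defn}

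DeVos, Kawarabayashi and Mohar \cite{DKM} proved that embeddings of edge-width $2^{\Omega(g)}$ on a surface of genus $g$ are 5-choosable, and Postle and Thomas \cite{PTHyp} lowered this to the optimal $\Omega(\log g)$. With precolored vertices, the known conditions are distance $\Omega(\log g)$ together with edge-width $\Omega(\log g)$ \cite{PostleThesis}, or distance $\Omega(1)$ together with edge-width $\Omega(g)$ \cite[Theorem 1.5]{PTHyp}. For faces with 3-lists, Nevin proved the following over the papers \cite{NevinI, NevinII, NevinIII}. It is Theorem 1.7 of \cite{NevinII}.

\begin{theorem}\label{NevinThm} Let $G$ be an embedding of face-width at least $2^{\Omega(g)}$ on a surface of genus $g$, with list-assignment $L$. Let $F_1,\ldots,F_m$ be Thomassen facial subgraphs at pairwise distance at least $2^{\Omega(g)}$, and suppose all other vertices have lists of size at least five. Then $G$ is $L$-colorable. \end{theorem}

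Our main result gives the correct order of magnitude of each parameter in Theorem \ref{NevinThm}. Only the edge-width has to grow with the genus.

\begin{theorem}\label{MainThm} There is an absolute constant $d$ with the following property. Let $G$ be an embedding on a surface of genus $g$, with list-assignment $L$. Let $F_1,\ldots,F_m$ be Thomassen facial subgraphs bounding faces $f_1,\ldots,f_m$, and suppose all other vertices have lists of size at least five. Suppose further that
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item $F_1,\ldots,F_m$ are at pairwise distance at least $d$; AND
\item $\ew(G)\geq d\log(g+2)$; AND
\item every noncontractible simple closed curve which meets one of $f_1,\ldots,f_m$ has at least $d$ points in $G$.
\end{enumerate}
Then $G$ is $L$-colorable. \end{theorem}

Condition 3) holds if $\fw(G)\geq d$, and both 2) and 3) hold if $\fw(G)\geq d\log(g+2)$. We check in Section \ref{ExamplesSec} that neither 1) nor 3) can be omitted and that the logarithm in 2) is necessary. We do not compute $d$, which depends on a constant from \cite{PTHyp}. For 2-colored components we obtain the following.

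\begin{theorem}\label{TwoColThm} There is an absolute constant $d$ with the following property. Let $G$ be an embedding on a surface of genus $g$ with $\ew(G)\geq d\log(g+2)$. Let $K_1,\ldots,K_m$ be connected subgraphs at pairwise distance at least $d$, and suppose that, for each $i$, contracting $K_i$ in $G[B_{d/3}(K_i)]$ gives a planar graph. Let $L$ be a list-assignment in which all vertices outside $K_1,\ldots,K_m$ have lists of size at least five. Then every $L$-coloring of $G[\bigcup_i V(K_i)]$ which uses at most two colors on each $K_i$ extends to an $L$-coloring of $G$. \end{theorem}

The planarity hypothesis is automatic when each $K_i$ is a single vertex (Fact \ref{BallFact}). Thus, for precolored vertices, distance $\Omega(1)$ and edge-width $\Omega(\log g)$ suffice. For large $K_i$, some hypothesis of this kind is needed, because deleting $K_i$ can destroy the face-width. The corresponding statement in \cite[Theorem 1.8]{NevinII} assumes only large distance and large face-width of $G$, and Example \ref{TorusEx} shows that it fails in that form. This does not affect Theorem \ref{NevinThm}.

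\section{Two Black Boxes From \cite{PTTwo} and \cite{PTHyp}}\label{BlackBoxSec}

Besides Theorem \ref{ThomThm}, our proofs use two coloring results, both due to Postle and Thomas. We use neither Theorem \ref{NevinThm} nor its planar case. The first result is the main theorem of \cite{PTTwo}.

\begin{theorem}\label{TwoListThm} Let $G$ be a plane graph with facial subgraph $F$ and list-assignment $L$. Suppose that the vertices of $G\setminus F$ have lists of size at least five, and that the vertices of $F$ have lists of size at least three, except for at most two which have lists of size two. Then $G$ is $L$-colorable. \end{theorem}

The second is the linear bound of \cite{PTHyp} (see Theorems 1.4, 3.6 and 3.18 there), in the case where every ring is a single vertex.

\begin{theorem}\label{PTLinearThm} There is an integer $\gamma\geq 1$ with the following property. Let $G$ be an embedding on a surface of genus $g$, let $S\subseteq V(G)$, and let $L$ be a list-assignment with all lists of size at least five. Then $G$ has a subgraph $G'$ with $S\subseteq V(G')$ and $|V(G')|\leq\gamma(g+|S|)$ such that every $L$-coloring of $G[S]$ which extends to $G'$ also extends to $G$. \end{theorem}

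We fix this $\gamma$ for the rest of the paper.

\begin{defn} Let $H$ be a graph with list-assignment $L$.
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item A vertex $v$ is \emph{poor} if $|L(v)|\leq 4$.
\item $H$ is \emph{$L$-critical} if it is not $L$-colorable but all of its proper subgraphs are.
\item For $A\subseteq V(H)$, we let $\partial A$ be the set of vertices of $A$ with a neighbor in $V(H)\setminus A$.
\item If $\phi$ assigns colors, properly or not, to some vertices of $H$, then, for each remaining vertex $v$, we let $L_\phi(v)$ be the set of colors of $L(v)$ which $\phi$ uses on no neighbor of $v$.
\end{enumerate}
\end{defn}

We only apply Theorem \ref{PTLinearThm} in the following form.

\begin{lemma}\label{BasicLem} Let $H$ be $L$-critical and let $A\subseteq V(H)$, where $H[A]$ embeds on a surface of genus $g$. Let $S$ consist of $\partial A$ and the poor vertices of $A$. Then $|A|\leq\gamma(g+|S|)$. \end{lemma}

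\begin{proof} Enlarge the lists of the poor vertices to size five and apply Theorem \ref{PTLinearThm} to $H[A]$ and $S$, obtaining a subgraph $G'$. Suppose there is a $v\in A\setminus V(G')$, and let $\phi$ be an $L$-coloring of $H-v$. The restriction of $\phi$ to $S$ extends to $G'$, so it extends to a coloring $\psi$ of $H[A]$. Only lists in $S$ were enlarged, so $\psi$ is an $L$-coloring. As $\partial A\subseteq S$, we can $L$-color $H$ by using $\psi$ on $A$ and $\phi$ elsewhere, a contradiction. Hence $A=V(G')$. \end{proof}

We also need a standard topological fact.

\begin{fact}\label{BallFact} Let $G$ be an embedding and $v\in V(G)$. If $G$ has no noncontractible cycle of length at most $2r+1$, then $G[B_r(v)]$ is a planar graph. \end{fact}

\begin{proof} The fundamental cycles of a breadth-first spanning tree of $G[B_r(v)]$ rooted at $v$ have length at most $2r+1$, so they are contractible. Thus $G[B_r(v)]$ lifts to the universal cover of the surface, which is a sphere or a plane. \end{proof}

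\section{The Structure and Main Technical Results of this Paper}\label{StructureSec}

We deduce Theorems \ref{MainThm} and \ref{TwoColThm} from two more general statements. Both use the following parameter, in which a whole face of 3-lists counts the same as one precolored vertex.

\begin{defn}\label{CostDefn} Let $G$ be a graph with list-assignment $L$. We let $\cost(G)$ be the minimum of $g+m+|P|$ over all choices of an embedding of $G$ on a surface of genus $g$, a set of $m$ faces of this embedding, and a set $P\subseteq V(G)$, such that each poor vertex outside $P$ has a list of size at least three and is incident with one of the $m$ faces. \end{defn}

Passing to a subgraph does not increase the cost. The size of a critical graph is not bounded in terms of its cost, as is shown by an odd wheel with the same 3-list at every vertex. Our first result says that, away from the poor vertices, there is a linear bound.

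\begin{theorem}\label{LinearThm} There is an integer $J\geq 1$ with the following property. Let $H$ be $L$-critical and let $A\subseteq V(H)$. Then at most $J\cdot(\cost(H[A])+|\partial A|)$ vertices of $A$ have distance at least $J$ in $H[A]$ from every poor vertex of $A$. \end{theorem}

The second result says that, under an edge-width condition, colorability can be tested separately near each cluster of poor vertices.

\begin{theorem}\label{LocalThm} There is a constant $c\geq 1$ with the following property. Let $G$ be a graph with list-assignment $L$, and let $X_1,\ldots,X_m\subseteq V(G)$ together contain all poor vertices. Let $r_1,\ldots,r_m$ be integers such that the graphs $G_i:=G[B_{r_i}(X_i)]$ are pairwise disjoint. Suppose that
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item $G\setminus\bigcup_i X_i$ has an embedding of edge-width at least $c\log(g+2)$ on a surface of genus $g$; AND
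\item $r_i\geq c\log(\cost(G_i)+2)$ for each $i$.
\end{enumerate}
Then $G$ is $L$-colorable if and only if each of $G_1,\ldots,G_m$ is $L$-colorable. \end{theorem}

For instance, if $G_i$ is planar and $X_i$ lies on a face with $p$ precolored vertices and 3-lists elsewhere, then a radius of order $\log(p+2)$ is enough, whatever the length of the face. Theorem \ref{LocalThm} also applies when condition 3) of Theorem \ref{MainThm} is dropped, since a neighborhood of $F_i$ which avoids the other special faces has cost at most $g+3$. If the special faces are at distance $\Omega(\log g)$ and $G$ is not $L$-colorable, then there is an obstruction within distance $O(\log g)$ of a single face.

Section \ref{ExamplesSec} contains the examples showing that our bounds are sharp. In Section \ref{ExpansionSec}, we show that logarithmic edge-width removes the term $g$ from Lemma \ref{BasicLem}. This is the only place where anything has to grow with $g$. In Section \ref{PatchSec}, we consider a disc bounded by $n$ vertices and an arbitrarily long stretch of 3-lists, and show that a critical graph has only $O(n^3)$ vertices in this disc away from the 3-lists. In Section \ref{LinearSec}, we prove Theorem \ref{LinearThm}. If it failed, Lemma \ref{BasicLem} would force the graph to grow exponentially as we approach the special faces, whereas Section \ref{PatchSec} only allows polynomial growth. The remaining theorems are proved in Section \ref{CompleteSec}.

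\section{The Necessity of the Hypotheses}\label{ExamplesSec}

Condition 1) of Theorem \ref{MainThm} cannot be omitted, since two faces of a plane $K_4$ cover its vertices and we may give each vertex the list $\{1,2,3\}$. It is known that logarithmic edge-width is necessary for 5-choosability \cite{PTHyp}. The usual construction can be made to have high face-width too, so 2) is sharp even for triangulations with $m=0$.

\begin{example}\label{GirthEx} There are an $\varepsilon>0$ and arbitrarily large connected graphs $G_0$ which are not 5-colorable and have girth $w\geq\varepsilon\log|V(G_0)|$ (see \cite{LPS}). Embed $G_0$ so that all faces are discs. By Euler's formula, the genus $g$ satisfies $g+2\leq|V(G_0)|^2$. Inside each face, with boundary walk $v^0_1\cdots v^0_\ell$, draw concentric cycles $v^s_1\cdots v^s_\ell$ for $1\leq s\leq w$, join $v^s_i$ to $v^{s-1}_i$ and $v^{s-1}_{i+1}$, and join a new central vertex to the innermost cycle. This gives a triangulation $G$ which is not 5-colorable.

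Consider a cycle of $G$ of length less than $w$. If it contains a central vertex, then it lies inside a face of $G_0$. Otherwise, the map $v^s_i\mapsto v^0_i$ takes it to a homotopic closed walk of $G_0$ which is too short to contain a cycle. In both cases it is contractible. Edge-width and face-width coincide for triangulations, so $\fw(G)\geq w\geq\frac{\varepsilon}{2}\log(g+2)$. Since $w$ is unbounded, so is $g$, by \cite{DKM}. \end{example}

\begin{example}\label{TorusEx} Let $n\geq 4$ be even and not divisible by three. Take the square grid on the torus with vertex set $\mathbb{Z}_n\times\mathbb{Z}_n$, and add the diagonals $(i,s)(i+1,s+1)$ for all $i$ and all $s\in\{-1,0,1\}$. Each face of the resulting embedding $G$ lies in a unit square, so $\fw(G)\geq n$. Give every vertex the list $\{1,\ldots,5\}$. The vertices $(i,s)$ with $s\notin\{0,1\}$ induce a connected bipartite graph $K$, which we precolor properly with 4 and 5. Every vertex of $G\setminus K$ has neighbors of both colors. Moreover, $G\setminus K$ is the square of a cycle of length $2n$, so it is not 3-colorable. Thus the precoloring does not extend, and no lower bound on $\fw(G)$ can replace the planarity hypothesis of Theorem \ref{TwoColThm}.

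The embedding $G\setminus K$ has edge-width $n$ and all of its vertices lie on one face. With the lists $\{1,2,3\}$, it shows that condition 3) of Theorem \ref{MainThm} cannot be omitted. This last conclusion was already drawn in \cite{NevinI} from a similar strip of triangles. \end{example}

\begin{example} Let $G$ be a rooted tree whose leaves all have depth $r+1$, in which the root has five children and every other non-leaf has four. Label the children of the root $1,\ldots,5$, and label the children of each labeled vertex with the four other labels. Precolor each leaf with its label and give the other vertices the list $\{1,\ldots,5\}$. Every labeled vertex is forced to take its label, so $G$ is not $L$-colorable. If $X_1$ is the set of leaves, then $G[B_r(X_1)]$ omits the root, is $L$-colorable, and has cost $5\cdot 4^r$. Thus the logarithm in 2) of Theorem \ref{LocalThm} is also necessary. \end{example}

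\section{Expansion in Critical Graphs of High Edge-Width}\label{ExpansionSec}

The proof of the following lemma is a ball-growing argument, as is the proof of the logarithmic bound in \cite{PTHyp}. Running it inside a minimal violating set lets us allow an arbitrary boundary.

\begin{lemma}\label{ExpansionLem} Let $H$ be $L$-critical and let $A\subseteq V(H)$ contain no poor vertex. Suppose that $H[A]$ has an embedding of edge-width at least $28\gamma^2\log(g+2)$ on a surface of genus $g$. Then $|A|\leq 2\gamma|\partial A|$. \end{lemma}

\begin{proof} The hypotheses pass to subsets of $A$, so we let $A$ be an inclusion-minimal counterexample. By Lemma \ref{BasicLem}, we have $|A|\leq\gamma(g+|\partial A|)<\gamma g+|A|/2$, and thus $1\leq|A|<2\gamma g$. Fix $v\in A$ and write $B_t:=B_t(v,H[A])$. Let $r\geq 0$ be least such that the set $Z:=B_{r+1}\setminus B_r$ satisfies $|Z|\leq|B_r|/(4\gamma)$. Then
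$$2^{r/(4\gamma)}\leq\left(1+\tfrac{1}{4\gamma}\right)^r\leq|B_r|<2\gamma g.$$
Hence $r\leq 4\gamma\log(2\gamma g)\leq 12\gamma^2\log(g+2)$, and so $2r+3<28\gamma^2\log(g+2)$. By Fact \ref{BallFact}, $H[B_{r+1}]$ is planar.

We have $\partial B_{r+1}\subseteq(\partial A\cap B_r)\cup Z$ and $\partial(A\setminus B_r)\subseteq(\partial A\setminus B_r)\cup Z$. Applying Lemma \ref{BasicLem} to $B_{r+1}$ with genus zero, and the minimality of $A$ to $A\setminus B_r$, we get
$$|B_r|\leq\gamma(|\partial A\cap B_r|+|Z|)\qquad\textnormal{and}\qquad |A|-|B_r|\leq 2\gamma(|\partial A\setminus B_r|+|Z|).$$
Adding twice the first inequality to the second gives $|A|+|B_r|\leq 2\gamma|\partial A|+4\gamma|Z|\leq 2\gamma|\partial A|+|B_r|$, so $A$ is not a counterexample. \end{proof}

\section{Patches and Their Dense Sets}\label{PatchSec}

The goal of this section is Proposition \ref{PatchProp}. A linear bound of the same kind can be extracted from the bottleneck theorem of \cite{PostleThesis} (see \cite[Section 3]{PTFaces}). A polynomial bound is enough for us, and it has a short proof. That proof uses two earlier ideas: the relaxed vertices of \cite{DLMP}, and the edge count which is called deficiency in \cite{PTDisc}.

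\begin{defn}\label{PatchDefn} Let $G$ be a graph drawn in a closed disc and meeting its boundary only in vertices. We call these vertices \emph{terminals} and the other vertices \emph{inner}. Suppose that each inner vertex $v$ has a list $L(v)$ and that each vertex $v$ has a nonnegative integer \emph{height} $h(v)$. We call $G$ a \emph{patch} if
\begin{enumerate}[label=P\arabic*)]
\itemsep-0.1em
\item no two terminals are adjacent, and the heights of adjacent vertices differ by at most one; AND
\item at most one vertex has height zero. If there is one, then it is a terminal, called the \emph{pole}, and the terminals next to it along the boundary of the disc have height at most two; AND
\item each poor inner vertex has a list of size at least three and is adjacent to the pole.
\end{enumerate}
A vertex is \emph{high} if its height is at least four. \end{defn}

The pole represents a face with 3-lists and is never colored.

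\begin{defn} Let $G$ be a patch, with set of terminals $T$ and set of inner vertices $X$.
\begin{enumerate}[label=\arabic*)]
\itemsep-0.1em
\item A \emph{precoloring} is any assignment $\phi$ of colors to the terminals other than the pole. It is \emph{bad} if $G[X]$ is not $L_\phi$-colorable.
\item A terminal $x$ is \emph{relaxed} if there are two bad precolorings which differ at $x$ and nowhere else. We let $u(G)$ be the number of terminals of height at least three which are not relaxed.
\item For $Y\subseteq X$, we set $\ex(Y):=|E(G[T\cup Y])|-3|Y|$. We call $Y$ \emph{dense} if $\ex(Y)\geq 1$.
\end{enumerate}
\end{defn}

\begin{obs}\label{FourObs} A patch with a dense set has at least four terminals. \end{obs}

Indeed, if there are at most three terminals, we can draw a triangle through them along the boundary of the disc, and then planarity gives $|E(G[T\cup Y])|+3\leq 3(|Y|+3)-6$.

\begin{lemma}\label{DenseLem} Let $G$ be a patch with $n$ terminals which has a bad precoloring. Then $G$ has a dense set containing at most $5(n-4)^2+u(G)$ high vertices. \end{lemma}

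\begin{proof} We use induction on $|V(G)|$. Let $T$ and $X$ be the sets of terminals and inner vertices. By induction and Observation \ref{FourObs}, a smaller patch with at most three terminals has no bad precoloring. We also record that
\begin{equation}\label{DropIneq} 5(n-5)^2+n\leq 5(n-4)^2\qquad\textnormal{for } n\geq 5. \end{equation}

Suppose $v\in X$ has at least two neighbors in $T$. The edges from $v$ to $T$ cut the disc into smaller closed discs. The part of $G$ in any one of these, with the edges from $v$ to $T$ removed, is a patch in which $v$ is a terminal. Here P2) holds because $v$ can only be next to the pole along the new boundary if it is adjacent to the pole in $G$. We call these the \emph{subpatches at $v$}.

Suppose that some subpatch has a nonempty set $X'$ of inner vertices but has no bad precoloring. Then $G$ and $G\setminus X'$ have the same bad precolorings, so $u(G\setminus X')=u(G)$, and we finish by applying induction to $G\setminus X'$. We may therefore assume that
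\begin{equation}\label{StarEq}\tag{$*$} \textnormal{every subpatch with an inner vertex has a bad precoloring.} \end{equation}
If $v$ has at least three neighbors in $T$, then each subpatch at $v$ is smaller than $G$. In that case, by (\ref{StarEq}), a subpatch at $v$ with three terminals has no inner vertex.

\textbf{Case 1:} Some $v\in X$ has at least four neighbors in $T$.

Then $\{v\}$ is dense, and we are done if $n\geq 5$. If $n=4$, then every subpatch at $v$ has three terminals, so $X=\{v\}$. As there is a bad precoloring, $v$ is poor. By P3), $v$ is not high, so we are again done.

\textbf{Case 2:} Some $v\in X$ has exactly three neighbors in $T$.

By P3), we have $L_\phi(v)\neq\varnothing$ for every precoloring $\phi$. Hence some subpatch $G'$ at $v$ has a bad precoloring. Let $n'$ be its number of terminals and let $Y'$ be the dense set of $G'$ given by induction. Then $4\leq n'\leq n$, and $Y'\cup\{v\}$ is dense in $G$. If $n'<n$, then this set has at most $5(n'-4)^2+n'+1$ high vertices, and we are done by (\ref{DropIneq}).

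So suppose $n'=n$. The other two subpatches at $v$ then have three terminals each, and hence no inner vertices. Thus $G'$ has inner vertices $X\setminus\{v\}$ and terminals $(T\setminus\{b\})\cup\{v\}$, where $b$ is a terminal of $G$ whose only neighbor is $v$.

Suppose first that $h(b)\geq 3$ and $b$ is relaxed, as witnessed by $\phi_1$ and $\phi_2$. By P2), $b$ is neither the pole nor next to it, so $G-b$ is a patch. The common restriction of $\phi_1$ and $\phi_2$ is bad for $G-b$, because any color of $v$ differs from one of $\phi_1(b),\phi_2(b)$. By induction, $n-1\geq 4$ and $G-b$ has a dense set with at most $5(n-5)^2+n-1$ high vertices. This set is dense in $G$, and we are done by (\ref{DropIneq}). We may thus assume that, if $h(b)\geq 3$, then $b$ is not relaxed.

\begin{claim}\label{FlipClaim} $u(G')\leq u(G)$, and the inequality is strict if $v$ is high. \end{claim}

\begin{claimproof} If $\phi$ is bad for $G$ and $a\in L_\phi(v)$, then forgetting $b$ and giving $v$ the color $a$ yields a bad precoloring $\phi^a$ of $G'$. Let $x\neq b$ be a relaxed terminal of $G$ with $h(x)\geq 3$, as witnessed by $\phi_1$ and $\phi_2$. If $v$ is not poor, then there is an $a\in L_{\phi_1}(v)\cap L_{\phi_2}(v)$, since $\phi_1$ and $\phi_2$ together use at most four colors on the neighbors of $v$. If $v$ is poor, then $h(v)=1$, so $x$ is not adjacent to $v$ and such an $a$ exists as well. Now $\phi_1^a$ and $\phi_2^a$ show that $x$ is relaxed in $G'$.

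If $h(v)\geq 3$, then $v$ is not poor, so $|L_\phi(v)|\geq 2$ for a bad $\phi$, and $v$ is relaxed in $G'$. Hence every terminal counted by $u(G')$ is counted by $u(G)$. If $v$ is high, then $h(b)\geq 3$, so $b$ is counted by $u(G)$ and not by $u(G')$. \end{claimproof}

By Claim \ref{FlipClaim}, the set $Y'\cup\{v\}$ has at most $5(n-4)^2+u(G)$ high vertices.

\textbf{Case 3:} Every vertex of $X$ has at most two neighbors in $T$.

Let $\phi$ be a bad precoloring and let $W$ be the set of poor vertices of $X$ with two neighbors in $T$. All vertices with a neighbor in $T$ lie on the outer face of $G[X]$. By P3), those in $W$ have $L_\phi$-lists of size at least two, the others have $L_\phi$-lists of size at least three, and the vertices with no neighbor in $T$ have $L_\phi$-lists of size at least five. Theorem \ref{TwoListThm} therefore gives $|W|\geq 3$.

Every vertex of $W$ is adjacent to the pole $z$. Choose $w\in W$ so that, in the linear order of the edges at $z$, the edge $zw$ lies between two other edges from $z$ to $W$. Let $p$ be the other neighbor of $w$ in $T$. Let $G_1,G_2$ be the two subpatches at $w$, with $n_1\leq n_2$ terminals respectively. Each has an inner vertex, so each is smaller than $G$ and, by (\ref{StarEq}), has a bad precoloring. Let $Y_1,Y_2$ be the dense sets given by induction. Then $n_1\geq 4$ and $(n_1-4)+(n_2-4)=n-4$. The set $Y:=Y_1\cup Y_2\cup\{w\}$ is dense in $G$, since $\ex(Y)\geq 1+1+(2-3)$. Note that $w$ is not high.

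If $n_1\geq 5$, then $n_1+n_2\leq 10(n_1-4)(n_2-4)$, so the number of high vertices of $Y$ is at most
$$5(n_1-4)^2+5(n_2-4)^2+n_1+n_2\leq 5(n-4)^2.$$
Finally, suppose $n_1=4$, so that $n_2=n$. The terminals of $G_1$ are $z,w,p$ and a terminal $q$ of $G$ next to $z$. All four have height at most two, so $u(G_1)=0$ and $Y_1$ has no high vertex. It remains to show that $u(G_2)\leq u(G)$.

Let $x$ be a relaxed terminal of $G$ with $h(x)\geq 3$, as witnessed by $\phi_1$ and $\phi_2$. These agree on $p$ and $q$. The graph $G[V(G_1)]$, drawn in the original disc, is a patch smaller than $G$ whose only terminals are $z,p,q$, so it has no bad precoloring. Hence $w$ and the inner vertices of $G_1$ have an $L$-coloring $\psi$ which is compatible with both $\phi_1$ and $\phi_2$. Giving $w$ the color $\psi(w)$ turns $\phi_1$ and $\phi_2$ into bad precolorings of $G_2$, so $x$ is relaxed in $G_2$. Since $h(w)=1$, we get $u(G_2)\leq u(G)$. \end{proof}

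\begin{defn} A patch $G$ is \emph{tight} if, for every nonempty set $Y$ of inner vertices, there is an assignment $\phi$ of colors to the vertices outside $Y$, other than the pole, such that $G[Y]$ is not $L_\phi$-colorable. \end{defn}

\begin{prop}\label{PatchProp} A tight patch with $n\geq 3$ terminals has at most $5n^3$ high inner vertices. \end{prop}

\begin{proof} Let $G$ be the patch, with terminals $T$ and inner vertices $X$. Regard the boundary of the disc as a cycle $C$ with vertex set $T$. For $Y\subseteq X$, let $G_Y:=C\cup G[T\cup Y]$. If $G_Y$ is 2-connected, then Euler's formula gives
\begin{equation}\label{EulerDisc} \sum_f(|f|-3)=n-3-\ex(Y), \end{equation}
where $f$ runs over the faces of $G_Y$ in the disc and $|f|$ is the length of the cycle bounding $f$. Choose a maximal $Y\subseteq X$ such that $G_Y$ is 2-connected and $Y$ has at most $5n^2\cdot\ex(Y)$ high vertices. This is possible because the empty set qualifies. We have $0\leq\ex(Y)\leq n-3$, so it suffices to show that $Y=X$.

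Suppose not. Then some face $f$ of $G_Y$ contains a vertex of $X$, and $|f|\leq n$ by (\ref{EulerDisc}). The vertices of $G$ inside $f$, their incident edges, and the vertices on the boundary of $f$ form a patch $G'$. Here P2) holds because every neighbor of the pole in $G_Y$ has height at most two. Since $G$ is tight, $G'$ has a bad precoloring. By Lemma \ref{DenseLem}, it has a dense set $Y'$ with at most $5n^2$ high vertices, and we may take $Y'$ to be an inclusion-minimal dense set.

If $G_{Y\cup Y'}$ is not 2-connected, then there is a nonempty $Z\subseteq Y'$ with at most one neighbor outside $Z$ in this graph. By planarity, at most $3|Z|$ edges of $G_{Y\cup Y'}$ meet $Z$, so $Y'\setminus Z$ is dense in $G'$, which is false. Thus $G_{Y\cup Y'}$ is 2-connected. As $\ex(Y\cup Y')\geq\ex(Y)+1$, this contradicts the maximality of $Y$. \end{proof}

\section{A Linear Bound Away From the Poor Vertices}\label{LinearSec}

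We now prove Theorem \ref{LinearThm}. As in \cite{PTFaces}, we put a new vertex in each special face and cut the embedding open along a subgraph through these vertices. The subgraph used there is a Steiner tree. Ours is chosen so that almost all of the resulting pieces are patches with a bounded number of terminals.

\begin{proof}[Proof of Theorem \ref{LinearThm}] Fix an integer $j\geq 5$ such that
\begin{equation}\label{ChoiceOfj} \left(1-\tfrac{1}{2\gamma}\right)^{j-4}\left(j+5(2j+1)^3\right)<1, \end{equation}
and set $J:=21\gamma j$. Choose an embedding of $H[A]$ on a surface $\Sigma$ of genus $g$, together with $m$ faces and a set $P$, attaining $\cost(H[A])$. Add the vertices of $\partial A$ to $P$, and let $\tau:=g+m+|P|$. Thus $\tau\leq\cost(H[A])+|\partial A|$.

Put a new vertex, called a \emph{pole}, in each of the $m$ faces, and join each poor vertex of $A\setminus P$ to the pole of one incident face. This gives an embedding $H^+$ on $\Sigma$. Let the \emph{height} $h(v)$ be the distance in $H^+$ from $v$ to the set of poles. It suffices to show that at most $J\tau$ vertices have height at least $J$.

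The vertices of infinite height form a union of components of $H[A]$ in which every poor vertex lies in $P$. By Lemma \ref{BasicLem}, there are at most $\gamma\tau$ of them. We delete them from $A$, $P$ and $H^+$, keeping the value of $\tau$. We still have $\partial A\subseteq P$, and all heights are now finite.

A \emph{pocket} is a component of $H^+[\{v:h(v)>j\}]$ which contains a vertex of height at least $J$. Let $k$ be the number of pockets and let $W$ be the union of their vertex sets. It now suffices to show that $|W|\leq 20\gamma j\tau$, so we may assume $k\geq 1$. Each pocket has a vertex of each of the heights $j+1,\ldots,J$, so
\begin{equation}\label{PocketSize} |W|\geq(J-j)k\geq 20\gamma jk. \end{equation}

Let $Y$ be the set of vertices of $H^+\setminus W$ with a neighbor in $W$. Then $Y$ is nonempty and all of its vertices have height $j$. For each $v\in A$, choose a neighbor of height $h(v)-1$ as its \emph{parent}. For each $y\in Y$, let $Q_y$ be the path from $y$ to a pole obtained by following parents, and choose one edge from $y$ to $W$, which we call a \emph{link}. The poles and the paths $Q_y$ form a forest with $m$ components, which we call the \emph{pole trees}. Let $\Gamma\subseteq H^+$ consist of the pole trees, the links, and a spanning tree of each pocket.

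For each face $f$ of $\Gamma$, let $X_f$ be the set of vertices of $A$ inside $f$, and let $\ell(f)$ be the number of times the boundary walks of $f$ traverse a link. Thus $\sum_f\ell(f)=2|Y|$. Since $Y\subseteq V(\Gamma)$, no vertex of $X_f$ has a neighbor in $W$. Hence every edge of $H^+$ with exactly one end in $X_f$ has its other end at a vertex of a pole tree incident with $f$. We call $f$ \emph{regular} if it is an open disc with $\ell(f)=2$ and $X_f\cap P=\varnothing$. Otherwise $f$ is \emph{irregular}.

\begin{claim}\label{IrregClaim} The sum of $\ell(f)$ over the irregular faces is at most $4(\tau+k)$. \end{claim}

\begin{claimproof} Contract each pole tree and the spanning tree of each pocket. This turns $\Gamma$ into a bipartite multigraph on $\Sigma$ with $m+k$ vertices and $|Y|\geq 1$ edges. It has the same faces as $\Gamma$, and $f$ now has length $\ell(f)$. Writing $\chi(f)$ for the Euler characteristic of $f$, we have $m+k-|Y|+\sum_f\chi(f)=2-g$, so
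$$\sum_f\left(\ell(f)-2\chi(f)\right)=2(g+m+k-2).$$
If $f$ is a disc, then $\chi(f)=1$ and $\ell(f)$ is positive and even. Otherwise $\chi(f)\leq 0$. Thus discs of length two contribute zero to the sum, and every other face contributes at least $\ell(f)/2$. These other faces therefore have total length at most $4(g+m+k)$. At most $|P|$ discs of length two are irregular, and the claim follows. \end{claimproof}

\begin{claim}\label{WalkClaim} Each face $f$ of $\Gamma$ is incident with at most $j\cdot\ell(f)$ vertices of $A$ which lie in pole trees. If $f$ is regular, then $X_f$ has at most $5(2j+1)^3$ vertices of height at least four. \end{claim}

\begin{claimproof} Let $v$ be a vertex of a pole tree which is not a pole. In $\Gamma$, it has exactly one lower neighbor, at least one higher neighbor, and no neighbor of its own height. As $v$ has degree at least two, a boundary walk enters and leaves $v$ along different edges. So the height along a boundary walk never has a local maximum at $v$.

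It follows that every boundary walk through $v$ contains a link. Call a maximal subwalk of such a walk within a pole tree a \emph{segment}. A segment is preceded and followed by links, so $f$ has $\ell(f)/2$ segments. Each segment starts at height $j$, strictly descends, and then strictly ascends to height $j$. Counted with multiplicity, it has between three and $2j+1$ vertices, of which at most one is a pole and at most $2j$ lie in $A$. This proves the first statement.

Now let $f$ be regular, so that it has exactly one segment. There is a continuous map from a closed disc to $\Sigma$ which takes the interior homeomorphically onto $f$ and takes the boundary around the boundary walk of $f$. Pull back $X_f$ and all edges of $H^+$ meeting $X_f$ along this map. Take one terminal for each occurrence of a vertex in the segment, with the height of that vertex. The result is a patch: P1) is clear, P2) follows from the shape of the segment, and P3) holds because $X_f\cap P=\varnothing$.

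This patch is tight. Indeed, let $Z\subseteq X_f$ be nonempty, and let $\phi$ be an $L$-coloring of $H\setminus Z$. Since $H$ is not $L$-colorable, $H[Z]$ is not $L_\phi$-colorable. As $Z\cap\partial A=\varnothing$, every edge of $H$ meeting $Z$ is represented in the patch, so the pullback of $\phi$ is the required assignment. The second statement now follows from Proposition \ref{PatchProp}. \end{claimproof}

Let $R$ be the union of the sets $X_f$ over all irregular faces, and let $S$ be the set of vertices of $A\setminus R$ with a neighbor in $R$. By Claims \ref{IrregClaim} and \ref{WalkClaim}, we have $|S|\leq 4j(\tau+k)$, and so
\begin{equation}\label{ErrorTerm} g+|P|+|S|\leq 5j(\tau+k). \end{equation}

\begin{claim}\label{WSmallClaim} $|W|<10\gamma j(\tau+k)$. \end{claim}

\begin{claimproof} Suppose not. For $4\leq i\leq j$, let $M_i:=\{v\in A\setminus R:h(v)\geq i\}$, and note that $W\cup Y\subseteq M_i$. Let $4\leq i<j$. The poor vertices of $M_i$ lie in $P$, and $\partial M_i\subseteq P\cup S\cup(M_i\setminus M_{i+1})$. By Lemma \ref{BasicLem} and (\ref{ErrorTerm}),
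$$|M_i|\leq 5\gamma j(\tau+k)+\gamma(|M_i|-|M_{i+1}|)\leq\tfrac12|M_i|+\gamma(|M_i|-|M_{i+1}|).$$
Thus $|M_{i+1}|\leq(1-\frac{1}{2\gamma})|M_i|$, and therefore $|M_j|\leq(1-\frac{1}{2\gamma})^{j-4}|M_4|$.

On the other hand, every vertex of $M_4$ lies in $W$, on some path $Q_y$, or inside a regular face. There are at most $|Y|$ regular faces, so Claim \ref{WalkClaim} gives
$$|M_4|\leq|W|+j|Y|+5(2j+1)^3|Y|\leq\left(j+5(2j+1)^3\right)|M_j|.$$
As $M_j\neq\varnothing$, these two bounds contradict (\ref{ChoiceOfj}). \end{claimproof}

By Claim \ref{WSmallClaim} and (\ref{PocketSize}), we have $|W|<10\gamma j\tau+|W|/2$. Hence $|W|<20\gamma j\tau$, which proves Theorem \ref{LinearThm}. \end{proof}

\section{Completing the Proofs of Theorems \ref{LocalThm}, \ref{MainThm} and \ref{TwoColThm}}\label{CompleteSec}

\begin{proof}[Proof of Theorem \ref{LocalThm}] Let $c:=28\gamma^2+J+2\gamma(1+\log J)$. One direction is trivial. For the other, suppose that each $G_i$ is $L$-colorable but $G$ is not, and let $H$ be an $L$-critical subgraph of $G$. Then $H$ is connected and is not contained in any $G_i$.

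Let $I$ be the set of indices $i$ such that $X_i$ meets $H$. For $i\in I$ and $0\leq t\leq r_i$, define
$$D^i_t:=D_t(X_i\cap V(H),H)\qquad\textnormal{and}\qquad A^i_t:=D^i_t\cup D^i_{t+1}\cup\cdots\cup D^i_{r_i}.$$
We have $A^i_0\subseteq V(G_i)$. Since $H$ is connected and has a vertex outside the induced subgraph $G_i$, we also have $D^i_{r_i}\neq\varnothing$.

\begin{claim}\label{ThinLayerClaim} For each $i\in I$, there is a $t_i$ with $J\leq t_i<r_i$ and $|A^i_{t_i}|>2\gamma|D^i_{t_i}|$. \end{claim}

\begin{claimproof} Write $r:=r_i$ and $\kappa:=\cost(G_i)$. The poor vertices of $A^i_0$ lie in $D^i_0$, and $\partial A^i_0\subseteq D^i_r$. Applying Theorem \ref{LinearThm} to $A^i_0$, we get
$$|A^i_J|\leq J(\kappa+|D^i_r|)\leq J(\kappa+1)|D^i_r|.$$
If the claim fails, then $|A^i_{t+1}|\leq(1-\frac{1}{2\gamma})|A^i_t|$ for all $J\leq t<r$. Since $(1-\frac{1}{2\gamma})^{2\gamma}\leq\frac12$, this gives
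$$|D^i_r|=|A^i_r|\leq 2^{-(r-J)/(2\gamma)}J(\kappa+1)|D^i_r|.$$
Hence $r\leq J+2\gamma\log J+2\gamma\log(\kappa+1)<c\log(\kappa+2)$, contrary to hypothesis 2). \end{claimproof}

Let $A$ be obtained from $V(H)$ by removing the sets $D^i_t$ for all $i\in I$ and $t<t_i$. Then $A$ is disjoint from $X_1,\ldots,X_m$. By hypothesis 1) and Lemma \ref{ExpansionLem}, we get $|A|\leq 2\gamma|\partial A|$. If $I=\varnothing$, this is impossible, as then $A=V(H)\neq\varnothing$ and $\partial A=\varnothing$. Otherwise, $A$ contains the pairwise disjoint sets $A^i_{t_i}$, and $\partial A\subseteq\bigcup_{i\in I}D^i_{t_i}$. Claim \ref{ThinLayerClaim} then gives
$$|A|\geq\sum_{i\in I}|A^i_{t_i}|>2\gamma\sum_{i\in I}|D^i_{t_i}|\geq 2\gamma|\partial A|,$$
a contradiction. \end{proof}

For the last two proofs, let $c$ be as in Theorem \ref{LocalThm}, and set $r:=\lceil 3c\rceil$ and $d:=3r+3$. Note that $d\geq c$ and $r\geq c\log 5$.

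\begin{proof}[Proof of Theorem \ref{MainThm}] We apply Theorem \ref{LocalThm} with $X_i:=V(F_i)$ and $r_i:=r$. By condition 1), the graphs $G_i=G[B_r(F_i)]$ are pairwise disjoint, and condition 2) supplies the edge-width. It remains to check that each $G_i$ has cost at most three and is $L$-colorable.

Fix $i$. Put a new vertex $z$ in $f_i$ and join it to every vertex of $F_i$, obtaining an embedding $G^+$. Suppose $G^+$ has a noncontractible cycle of length at most $2r+3$. Since $2r+3<d\leq\ew(G)$, this cycle contains $z$. Pushing each of its edges which lie in $G$ slightly to one side, we obtain a noncontractible simple closed curve which meets $f_i$ and has fewer than $d$ points in $G$. This contradicts condition 3). By Fact \ref{BallFact}, the subgraph of $G^+$ induced by $B_{r+1}(z,G^+)=V(G_i)\cup\{z\}$ is therefore planar. Draw it on the sphere. Deleting $z$ leaves all vertices of $F_i$ on one face, and at most two of them have lists of size less than three. Thus $\cost(G_i)\leq 3$.

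Let $xy$ be the edge witnessing that $F_i$ is a Thomassen facial subgraph, and fix an $L$-coloring of $xy$. The triangle $zxy$ divides the sphere into two closed discs. In the part of $G_i$ drawn in either disc, the edge $xy$ and all neighbors of $z$ lie on a common face. By Theorem \ref{ThomThm}, the coloring of $xy$ extends to both parts, so $G_i$ is $L$-colorable. \end{proof}

\begin{proof}[Proof of Theorem \ref{TwoColThm}] Let $\phi$ be the given coloring. We apply Theorem \ref{LocalThm} to the graph $G':=G\setminus\bigcup_iV(K_i)$ with the list-assignment $L_\phi$, taking $X_i:=D_1(K_i,G)$ and $r_i:=r$. Since $B_r(X_i,G')\subseteq B_{d/3}(K_i,G)$, the graphs $G_i:=G'[B_r(X_i,G')]$ are pairwise disjoint. In particular, each vertex of $X_i$ loses at most two colors, and vertices outside $\bigcup_iX_i$ lose none.

By hypothesis, $G_i$ remains planar when we add a vertex adjacent to all of $X_i$. So $G_i$ has a plane embedding with $X_i$ on one face. Hence $\cost(G_i)\leq 1$, and $G_i$ is $L_\phi$-colorable by Theorem \ref{TwoListThm}. As $\ew(G')\geq\ew(G)$, Theorem \ref{LocalThm} shows that $G'$ is $L_\phi$-colorable, so $\phi$ extends to an $L$-coloring of $G$. \end{proof}

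\end{document}
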